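\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Short proofs for two counterexamples about matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Larson's theorem that White's symmetric exchange conjecture fails for a binary matroid of rank $9$. The proof uses two linear relations, and needs no automorphisms, enumeration, or determinants. We also derive his counterexample to Mason's log-concavity conjecture from a single generating function identity.
\end{abstract}

\maketitle

In this note, we give a simpler proof that White's conjecture on symmetric exchanges of bases (Conjecture~\ref{conj:white}) is false. This result is due to Larson \cite{Larson}, and we prove it for the matroid that he used. His argument classifies certain sets of nine vectors up to symmetry and tests representatives for independence. Ours rests on the observation that the matroid has three blocks arranged in a directed cycle, and that for suitable bases an element can only replace an element of its own block or of the next one. A symmetric exchange is a replacement in both directions, so it must stay inside one block. A parity argument in that block then gives an invariant.

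Larson also showed that the counts of flats of a certain graphic matroid are not log-concave, contrary to a conjecture of Mason (Conjecture~\ref{conj:mason}). We reprove this too, again for the original example. Here the gain is more modest, as the original proof is already short: one identity takes the place of matroid duality and a list of cases.

\subsection*{Acknowledgments}
Both examples and both theorems below are Larson's. The division of the first example into blocks and pairs, the family of bases which turns out to be closed under exchanges, and the two bases in Figure~\ref{fig:locked} also come from \cite{Larson}. The contribution of this note lies in the proofs.

\section{White's conjecture}\label{sec:white}

Let $B_1$ and $B_2$ be bases of a matroid, and let $x \in B_1$ and $y \in B_2$. If $(B_1 \setminus x) \cup y$ and $(B_2 \setminus y) \cup x$ are both bases, then passing from $B_1$ and $B_2$ to these two sets is called a \emph{symmetric exchange}. This move does not change the number of times that any element is used. White predicted that it has no other invariants.

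\begin{conjecture}[{\cite[Conjecture 12]{White}}]\label{conj:white}
If two multisets of $s$ bases of a matroid use each element the same number of times, then they are connected by a sequence of symmetric exchanges, each applied to two members of the current multiset.
\end{conjecture}

In algebraic terms, this says that the binomials coming from symmetric exchanges generate the toric ideal of the matroid. White also proposed a stronger version for ordered sequences of bases, and a weaker version which asks only for generation by quadrics. The first nontrivial case of Conjecture~\ref{conj:white} is known as Farber's conjecture.

\begin{conjecture}\label{conj:farber}
Any two unordered pairs of bases of a matroid with the same multiset union are connected by a sequence of symmetric exchanges.
\end{conjecture}

Conjecture~\ref{conj:farber} holds for graphic \cite{FRS}, transversal \cite{Farber}, split \cite{BS}, and regular matroids \cite{BMS}. Conjecture~\ref{conj:white} was established for graphic matroids by Blasiak \cite{Blasiak} and for strongly base orderable matroids by Laso\'n and Micha{\l}ek \cite{LM}. See \cite[Section 1]{Larson} for a fuller history.

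Both conjectures were disproved in \cite[Theorem 1.5]{Larson}. The ground set there consists of nine pairs, and the proof shows that no partition into two bases splits exactly five of them. To do so, it exhibits a group $(S_4)^3 \rtimes \mathbb{Z}/3\mathbb{Z}$ of automorphisms, lists the ways in which a basis can meet a block, and reduces the candidates to four orbits. Rank computations then exclude these orbits and certify bases on each side of the gap.

Ercan has since shown that the toric ideal of Larson's matroid needs exactly one quadric in addition to the symmetric exchange binomials \cite[Theorem C]{Ercan}, and that the matroid is assembled from graphic matroids and spikes \cite[Corollary 8.2]{Ercan}. He also gives a computer-assisted proof of Conjecture~\ref{conj:farber} in rank at most $8$ \cite[Theorem 13.2]{Ercan}, so no counterexample has smaller rank. We quote these results from the introduction of \cite{Ercan} and have not compared our argument with their proofs. None of the results above is used in what follows.

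\begin{example}\label{ex:white}
Let $a_{ij}$, for $i \in \mathbb{Z}/3\mathbb{Z}$ and $j \in \{1,2,3\}$, be a basis of $\mathbb{F}_2^9$. Define vectors $t_i$ and $b_{ij}$ by
\begin{equation}\label{eq:relations}
a_{i1} + a_{i2} + a_{i3} = t_{i+1} \qquad \text{and} \qquad a_{ij} + b_{ij} = t_i.
\end{equation}
Let $\mathrm{M}$ be the matroid of the $18$ vectors $a_{ij}$ and $b_{ij}$.
\end{example}

To see that this is the matroid of \cite[Example 1.4]{Larson}, label the columns of the matrix given there as follows.
{\small
$$\setlength{\arraycolsep}{3pt}
\begin{array}{cccccc|cccccc|cccccc}
a_{11} & b_{11} & a_{12} & b_{12} & a_{13} & b_{13} & a_{21} & b_{21} & a_{22} & b_{22} & a_{23} & b_{23} & a_{31} & b_{31} & a_{32} & b_{32} & a_{33} & b_{33} \\
\hline
0 & 0 & 1 & 1 & 0 & 0 & 0 & 1 & 0 & 1 & 0 & 1 & 0 & 0 & 0 & 0 & 0 & 0 \\
0 & 1 & 0 & 1 & 0 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 0 & 0 & 0 & 0 \\
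0 & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 1 & 0 & 1 & 0 & 1 \\
1 & 1 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 \\
0 & 0 & 1 & 1 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 \\
0 & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 \\
0 & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 0 & 0 & 1 & 1 & 0 & 0 & 0 & 0 & 0 & 0 \\
0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 1 & 1 & 0 & 0 \\
0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & 1 & 1 & 0 & 0 & 1 & 1
\end{array}$$
}%
Then \eqref{eq:relations} holds with $t_1$, $t_2$, $t_3$ equal to the second, first, and third standard basis vectors. The other six standard basis vectors occur among the $a_{ij}$, so the $a_{ij}$ form a basis. The matrix will not be needed again.

\begin{theorem}[{\cite[Theorem 1.5]{Larson}}]\label{thm:white}
The matroid in Example~\ref{ex:white} violates Conjecture~\ref{conj:farber}, and hence also Conjecture~\ref{conj:white}.
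\end{theorem}

\begin{proof}
Call $E_i = \{a_{ij}, b_{ij} : 1 \le j \le 3\}$ a \emph{block}, and call the three pairs $\{a_{ij}, b_{ij}\}$ its \emph{legs}. Each leg of $E_i$ sums to $t_i$. Say that a set $B$ is \emph{locked} if it meets every block in a leg and exactly one further element; see Figure~\ref{fig:locked}. Its complement $B^c$ is then locked as well. The theorem follows from the three claims below.

\smallskip

\emph{Locked sets are bases.} We show that if $B$ is locked, then
\begin{equation}\label{eq:local}
E_i \subseteq \operatorname{span}\bigl(B \cap (E_i \cup E_{i+1})\bigr) \quad \text{for each } i.
\end{equation}
This span contains a leg of $E_i$ and a leg of $E_{i+1}$, so it contains $t_i$ and $t_{i+1}$. As $B$ meets two legs of $E_i$, the span therefore contains two of $a_{i1}, a_{i2}, a_{i3}$. By \eqref{eq:relations} it contains the third, and then every $b_{ij}$. This proves \eqref{eq:local}. In particular, the nine vectors in $B$ span $\mathbb{F}_2^9$.

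\smallskip

\emph{A symmetric exchange between locked sets $B$ and $B^c$ produces locked sets.} Suppose that it exchanges $x \in B \cap E_i$ with $y \in B^c \cap E_k$. Since $y$ is not in the span of $B \setminus x$, \eqref{eq:local} gives $i \in \{k, k+1\}$. By symmetry, $k \in \{i, i+1\}$. The indices are taken modulo $3$, so $i = k$.

Thus each new basis has three elements in $E_i$, and the other blocks are unchanged. If the new bases are not locked, then each has one element from every leg of $E_i$. One of the two contains an even number of $b_{i1}, b_{i2}, b_{i3}$, so its three elements in $E_i$ sum to $t_{i+1}$. But its leg in $E_{i+1}$ also sums to $t_{i+1}$, contradicting independence.

\smallskip

\emph{There are complementary bases which are not locked.} Let $D$ be obtained from the set of all $a_{ij}$ by replacing $a_{33}$ with $b_{33}$. Summing within each block gives $t_2$, $t_3$, $t_3 + t_1$ for $D$, and $t_1 + t_2$, $t_2 + t_3$, $t_1$ for $D^c$. So both sets span all of the $t_i$. Both also meet every leg, so they span all of the $a_{ij}$ and are bases. Neither contains a leg.
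\end{proof}

\begin{figure}[ht]
$$\setlength{\arraycolsep}{3pt}
\begin{array}{c@{\quad}ccc|ccc|ccc}
 & \multicolumn{3}{c}{E_1} & \multicolumn{3}{c}{E_2} & \multicolumn{3}{c}{E_3} \\
a & \bullet & \bullet & \circ & \bullet & \bullet & \circ & \bullet & \bullet & \circ \\
b & \bullet & \circ & \circ & \bullet & \circ & \circ & \bullet & \circ & \circ
\end{array}
\qquad\qquad
\begin{array}{c@{\quad}ccc|ccc|ccc}
 & \multicolumn{3}{c}{E_1} & \multicolumn{3}{c}{E_2} & \multicolumn{3}{c}{E_3} \\
a & \bullet & \bullet & \bullet & \bullet & \bullet & \bullet & \bullet & \bullet & \circ \\
b & \circ & \circ & \circ & \circ & \circ & \circ & \circ & \circ & \bullet
\end{array}$$
\caption{A locked set (left) and the basis $D$ (right), drawn in black. Each column is a leg.}\label{fig:locked}
\end{figure}

\begin{remark}
The same proof gives a counterexample of rank $3n$ when $\mathbb{Z}/3\mathbb{Z}$ is replaced by $\mathbb{Z}/n\mathbb{Z}$, for any $n \ge 3$. In the last claim one replaces $a_{n3}$ with $b_{n3}$. The block sums become $t_2, \dotsc, t_n, t_n + t_1$ for $D$ and $t_1 + t_2, \dotsc, t_{n-1} + t_n, t_1$ for $D^c$. For $n = 2$, the deduction that $i = k$ breaks down.
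\end{remark}

\subsection*{How the proof of Theorem~\ref{thm:white} was found}
The relations \eqref{eq:relations} came from adding columns of Larson's matrix. They show that, modulo $t_{i+1}$, the set $E_i \cup t_i$ is a Fano plane. This is the binary spike of rank $3$ with tip $t_i$, and the word ``leg'' is borrowed from the theory of spikes \cite{Oxley}. Removing the tip leaves the matroid of $\mathrm{K}_4$, with the legs as its perfect matchings; Larson labels each block by the edges of $\mathrm{K}_4$ in order to describe automorphisms. When $\mathrm{K}_4$ is divided into two spanning trees, both are paths, so both contain a perfect matching. This suggested that a leg in $E_{i+1}$ forces a leg in $E_i$, and that the condition sustains itself around the cycle.

Among bases whose complement is a basis, the locked ones are those which split exactly three legs, so we isolate the same family as Larson does. The saving comes from examining only the exchanges out of this family, which \eqref{eq:local} confines to a single block. There is then no need to understand all of the sets which split five legs.

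\section{Log-concavity of flat counts}\label{sec:mason}

Write $W_i$ for the $i$th Whitney number of the second kind of a matroid, which counts its flats of rank $i$.

\begin{conjecture}[{\cite[Conjecture 1B]{Mason}}]\label{conj:mason}
Every matroid of rank $r$ satisfies $W_{i-1} W_{i+1} \le W_i^2$ for $0 < i < r$.
\end{conjecture}

Larson disproved this using the graph below. He passes to the dual matroid and sorts the unions of circuits of nullity $1$, $2$, and $3$ into ten families, which are counted separately. Divoux, Lowen, and Wang \cite{DLW} observed that the failure becomes arbitrarily severe as the paths in the graph get longer, and they used this to refute Rota's conjecture that the $W_i$ are unimodal. Their joint paper with Larson obtains the growth rates from upper and lower bounds in the dual matroid \cite[Lemma 2.1]{DLLW}, and it records a counterexample with one edge fewer \cite[Example 2.2]{DLLW}. The identity \eqref{eq:flats} below gives both Larson's exact counts and the growth rates.

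\begin{example}\label{ex:mason}
Join the ends of an edge $e = vw$ by three internally disjoint paths $P_1$, $P_2$, $P_3$, each having $t \ge 2$ edges. Let $\mathrm{M}_t$ be the matroid of the resulting graph, which has rank $r = 3t-2$. The matroid of \cite[Example 2.2]{Larson} is $\mathrm{M}_{26}$.
\end{example}

\begin{theorem}[{\cite[Theorem 2.3]{Larson}}]\label{thm:mason}
The matroid $\mathrm{M}_{26}$ violates Conjecture~\ref{conj:mason}.
\end{theorem}

\begin{proof}
Set $u = \sum_{k \ge 2} \binom{t}{k} x^{k-1}$. We claim that the flat counts of $\mathrm{M}_t$ satisfy
\begin{equation}\label{eq:flats}
\sum_{i=0}^{r} W_{r-i} \, x^i = (1+u)^3 + x(t+u)^3.
\end{equation}
A set $F$ of edges is a flat if and only if no cycle has exactly one edge outside $F$. Its corank is the number of components of the spanning subgraph with edge set $F$ which do not contain $v$. Omitting $k \ge 1$ edges from $P_j$ creates $k-1$ components containing neither $v$ nor $w$.

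If $e \in F$, then $F$ is a flat exactly when no $P_j$ has just one edge omitted. Each path contributes a factor $1+u$. If $e \notin F$, then $F$ is a flat exactly when every $P_j$ has at least one edge omitted. Each path contributes a factor $t+u$, and the component of $w$ contributes a factor $x$. This proves \eqref{eq:flats}.

The right-hand side of \eqref{eq:flats} equals
\begin{equation}\label{eq:expanded}
1 + t^3 x + 3(1 + t^2 x)u + 3(1 + tx)u^2 + (1+x)u^3.
\end{equation}
For $t = 26$ we have $r = 76$ and $u = c(x + 8x^2 + 46x^3 + \dotsb)$, where $c = 325$. Hence
\begin{align*}
W_{75} &= 26^3 + 3c = 18551, \\
W_{74} &= 3(8 + 26^2)c + 3c^2 = 3027c, \\
W_{73} &= 3(46 + 8 \cdot 26^2)c + 3(16 + 26)c^2 + c^3 = 16362c + 451c^2 > 500c^2.
\end{align*}
As $500 \cdot 18551 = 9275500$ exceeds $3027^2 = 9162729$, we get $W_{73} W_{75} > W_{74}^2$.
\end{proof}

\begin{remark}
If one only wants some counterexample, the arithmetic can be skipped. The coefficient of $x^k$ in $u$ has degree $k+1$ in $t$ for $k \ge 1$, so the coefficients of $x$, $x^2$, $x^3$ in \eqref{eq:expanded} have degrees $3$, $4$, $6$. Since $3 + 6 > 2 \cdot 4$, Conjecture~\ref{conj:mason} fails for $\mathrm{M}_t$ for all large $t$. These are the growth rates found in \cite{DLW}.
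\end{remark}

\subsection*{How the proof of Theorem~\ref{thm:mason} was found}
The graph consists of three cycles glued along $e$, so the three paths behave independently once it is decided whether $e$ lies in the flat. Conditioning on the state of the two terminals in this way is a standard device for series-parallel graphs. For instance, it writes the chromatic polynomial of a generalized theta graph as a sum of two products, a formula exploited by Sokal \cite{Sokal}.

\end{document}
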